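\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\scI}{\mathscr{I}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\scN}{\mathscr{N}}
\newcommand{\mcH}{\mathcal{H}}
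\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\gmax}{g_{\max}}

\begin{document}

\title[Smooth Hilbert schemes of curves]{Smooth Hilbert schemes of curves in products of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a product of any number of projective spaces, over an algebraically closed field of any characteristic.
We prove that the largest genus of a curve of given multidegree in $X$ is computed by a weighted matching problem, and we classify the smooth Hilbert schemes of curves in $X$.
This answers the toric question of Skjelnes and Smith for all linear Hilbert polynomials on $X$, and for all Hilbert polynomials when $X$ is a threefold.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

The Hilbert schemes of $\PP^n$ are governed by a few basic theorems.
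Macaulay determined which of them are non-empty \cite{Macaulay}, Hartshorne proved that they are connected \cite{Hartshorne}, and Reeves and Stillman proved that their lexicographic points are smooth \cite{ReevesStillman}.
Building on work of Fogarty, Staal and Ramkumar \cite{Fogarty,Staal,Ramkumar}, Skjelnes and Smith listed those that are smooth \cite{SS}.
They then asked for the analogous list for Quot schemes, and for ambient spaces other than $\PP^n$, beginning with smooth toric varieties \cite[Overview]{SS}.
Quot schemes on $\PP^n$ have since been treated in \cite{SSS,RamkumarQuot}.

The toric question presents difficulties of a different kind, which already appear for products of projective spaces.
There is no known counterpart of Macaulay's description of Hilbert polynomials, and no single lexicographic point.
In fact, Cid-Ruiz recently showed that Hilbert schemes of curves in $\PP^2\times\PP^1$ can be disconnected \cite{CidRuiz}.
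The available smoothness results concern special Hilbert functions, such as those that force every ideal to be radical \cite{CS,RS}.

In this paper, we solve the existence problem and the smoothness problem for curves in every product of projective spaces.
Let $\kk$ be an algebraically closed field, and let
$$X=\PP^{n_1}\times\cdots\times\PP^{n_r},\qquad n_i\geq 1.$$
Given a non-zero $\bfd=(d_1,\dots,d_r)\in\mathbb{N}^r$ and $g\in\mathbb{Z}$, let $\mcH_{\bfd,g}$ be the Hilbert scheme of closed subschemes $Y\subseteq X$ with
$$\chi\big(\scO_Y(t_1,\dots,t_r)\big)=d_1t_1+\cdots+d_rt_r+1-g.$$
Both answers are expressed in terms of the following data.

\begin{definition}\label{DefMatching}
Let $I=\{i\,:\,d_i>0\}$. For distinct $i,j\in I$, the \textbf{weights} of $\{i,j\}$ and $\{i\}$ are
$$
w_{ij}=(d_i-1)(d_j-1),\qquad
w_i=\begin{cases}\binom{d_i-1}{2}&\text{if } n_i\geq2,\\ 0&\text{if } n_i=1.\end{cases}
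$$
A \textbf{block} is a subset of $I$ with one or two elements and positive weight.
A \textbf{matching} is a possibly empty set of disjoint blocks, and its weight is the sum of their weights.
We write $W$ for the largest weight of a matching, and call the matchings of weight $W$ \textbf{optimal}.

We say that $\bfd$ is a \textbf{fiber class} if $I=\{i\}$ and $n_i=1$.
We set $\gmax=1-d_i$ in this case, and $\gmax=W$ in all other cases.
\end{definition}

\begin{thm}\label{ThmGenus}
The Hilbert scheme $\mcH_{\bfd,g}$ is non-empty if and only if $g\leq\gmax$.
\end{thm}

When $\dim X\leq2$, all the Hilbert schemes of $X$ are smooth \cite{Fogarty}. Our main theorem covers the remaining products.

\begin{thm}\label{MainTheorem}
Assume that $\dim X\geq3$ and $g\leq\gmax$.
Then $\mcH_{\bfd,g}$ is smooth if and only if either $g=\gmax$ and one of the following holds:
\begin{enumerate}
\item $\bfd$ is a fiber class, and $\dim X=3$ or $\sum_i d_i\leq3$;
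\item $\bfd$ is not a fiber class, $W=0$, and $\sum_{i\in I}\min(d_i,n_i)\leq3$;
\item $W>0$, and every optimal matching consists either of one or two blocks covering $I$, or of one block $B$ such that $I\setminus B=\{k\}$, $\min(d_k,n_k)=1$, and $d_k<d_i$ for all $i\in B$;
\item $|I|=3$, and $(d_i,n_i)=(2,1)$ for all $i\in I$;
\end{enumerate}
or $g=\gmax-1$ and one of the following holds:
\begin{enumerate}\setcounter{enumi}{4}
\item $I=\{i\}$, and either $d_i=1$, or $n_i=2$ and $d_i\geq3$, or $n_i\geq3$ and $d_i\geq4$;
\item $I=\{i,j\}$, $w_{ij}>w_i+w_j$, $d_j\geq3$ if $n_i\geq2$, and $d_i\geq3$ if $n_j\geq2$.
\end{enumerate}
\end{thm}

On a threefold, every proper subscheme splits into a divisor and a residual subscheme of dimension at most one.
Thus we also obtain the complete list of smooth Hilbert schemes of $\PP^2\times\PP^1$ and $\PP^1\times\PP^1\times\PP^1$, see Corollary~\ref{CorThreefolds}.
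For subschemes of higher dimension in larger products, and for other toric varieties, the question of \cite{SS} remains open.

The closest earlier results are the following.
\begin{enumerate}
\item[(a)] For $r=1$, Theorem~\ref{MainTheorem} is the part of \cite[Theorem~A]{SS} that concerns curves. The smoothness of the Hilbert scheme of a plane curve of degree at least four and a point is due to Chen and Nollet \cite{ChenNollet} and to Ramkumar \cite{Ramkumar}.
\item[(b)] Cartwright and Sturmfels studied the degenerations of the diagonal of $(\PP^1)^r$, where $\bfd=(1,\dots,1)$ and $g=0$. They found singular points when $r\geq4$ \cite{CS}, in agreement with condition~(2).
\item[(c)] The examples of \cite{CidRuiz} are the schemes $\mcH_{(2a,a),\gmax}$ of $\PP^2\times\PP^1$, with $a\geq2$. The two curves compared there correspond to the two optimal matchings. By condition~(3), these disconnected Hilbert schemes are smooth.
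\end{enumerate}

We prove smoothness by comparing the tangent space at each Borel-fixed point with the dimension of an explicit family, a method used in \cite{ReevesStillman,Ramkumar,RS}.
The main difficulty is to find the Borel-fixed points.
We do so through an inequality for order ideals, Lemma~\ref{LemmaOrderIdeal}, which bounds the genus of a Borel-fixed curve by the expected weight of a random matching.
The final section lists some problems that are left open.

\section{Hilbert schemes of products of projective spaces}\label{SecPrelim}

This section fixes the notation and collects the criteria by which we recognize smooth and singular points.

\begin{notation}[Tangent spaces]\label{NotTangent}
Let $\scO(\bfe_i)$ be the pullback to $X$ of $\scO_{\PP^{n_i}}(1)$.
A \textbf{curve} is a one-dimensional closed subscheme with no isolated or embedded points; it may be reducible or non-reduced.
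Its genus is $g(C)=1-\chi(\scO_C)$.
We write $\mm_p$ for the ideal sheaf of a point $p$, and $\hom$ for $\dim_\kk\Hom$.

The tangent space to $\Hilb(X)$ at $Y$ is $T_Y=\Hom(\scI_Y,\scO_Y)$.
The tangent space $T_{Z\subseteq Y}$ to the nested Hilbert scheme at a pair $Z\subseteq Y$ consists of the pairs in $T_Z\times T_Y$ that induce the same map $\scI_Y\to\scO_Z$ \cite[Section~4.5]{Sernesi}.
\end{notation}

\begin{remark}[Criteria]\label{RemCriteria}
The scheme $\mcH=\mcH_{\bfd,g}$ is projective.
By Borel's fixed point theorem, if $\mcH$ is non-empty then it has a point fixed by the Borel subgroup of $\prod_i\mathrm{GL}(n_i+1)$, and if $\mcH$ is singular then it has a singular such point.
We also use three elementary criteria.
\begin{enumerate}
\item If $Y$ lies in the image of an injective morphism from an $m$-dimensional variety to $\mcH$, and $\dim T_Y\leq m$, then $Y$ is a smooth point.
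\item If $\dim T_Y$ is not constant on some connected subset of $\mcH$, then $\mcH$ is singular.
\item If a connected subset of $\mcH$ contains both a curve and a scheme with a reduced isolated point, then $\mcH$ is singular. Indeed, these are disjoint open conditions, so a connected component of $\mcH$ is reducible.
\end{enumerate}
\end{remark}

\begin{lemma}\label{LemmaAddPoints}
Fix $Y\subsetneq X$ and $\delta\geq0$.
The subschemes $Y'\supseteq Y$ such that $\scI_Y/\scI_{Y'}$ has length $\delta$ form a connected subset of $\Hilb(X)$.
\end{lemma}

\begin{proof}
They form the image of the scheme $P_\delta$ of chains $Y=Y_0\subset\cdots\subset Y_\delta$ whose steps have length one.
The scheme $P_{k+1}$ is the projectivization of the universal ideal sheaf on $P_k\times X$.
It is proper over $P_k\times X$, and its fibers are non-empty projective spaces, so it is connected by induction.
\end{proof}

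\begin{lemma}\label{LemmaAmbient}
Let $X_0\subseteq X$ be a product of linear subspaces, and let $C\subseteq X_0$ be a curve with $H^1(\scO_C)=0$.
Then $\Hilb(X)$ is smooth at $C$ if and only if $\Hilb(X_0)$ is.
\end{lemma}

\begin{proof}
Projecting from complementary linear subspaces identifies an open neighborhood of $X_0$ with the total space of a globally generated vector bundle $\scN$ on $X_0$.
Lying in this neighborhood and being embedded by the projection are open conditions on $\Hilb(X)$.
Hence, near $C$, the scheme $\Hilb(X)$ parameterizes the subschemes $C'\subseteq X_0$ together with a section of $\scN|_{C'}$.
Since $\scN|_C$ is a quotient of a trivial bundle, we have $H^1(\scN|_C)=0$.
Therefore these sections form a vector bundle over a neighborhood of $C$ in $\Hilb(X_0)$.
\end{proof}

\begin{lemma}\label{LemmaDuality}
Let $D\subseteq X$ be a Gorenstein curve, $Z\subseteq D$ a finite subscheme, and $\scL$ a line bundle on $D$.
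Then $\Hom(\scI_Z,\scL)=\Hom(\scI_{Z/D},\scL)$, and
$$
\hom(\scI_Z,\scL)=h^0(\scL)+\dim\operatorname{coker}\big(H^0(\omega_D\otimes\scL^{-1})\to H^0(\omega_D\otimes\scL^{-1}|_Z)\big).
$$
\end{lemma}

\begin{proof}
The kernel of $\scI_Z\otimes\scO_D\to\scI_{Z/D}$ has finite length, so it maps to zero in $\scL$.
This proves the first statement, for any curve $D$.
The second follows from the exact sequence
$$0\to H^0(\scL)\to\Hom(\scI_{Z/D},\scL)\to\Ext^1_D(\scO_Z,\scL)\to H^1(\scL),$$
whose last map is Serre dual to the restriction map in the statement.
\end{proof}

\section{Block curves, wedges, and combs}\label{SecFamilies}

We now attach a family of curves to each block, and describe two ways of gluing curves that lie in different factors of $X$.
These constructions produce a curve of genus $W$ from every optimal matching.

\begin{definition}[Block curves]\label{DefBlockCurve}
A \textbf{surface of type} $\{i\}$ is a plane in $\PP^{n_i}$, and a surface of type $\{i,j\}$ is the product of a line in $\PP^{n_i}$ and a line in $\PP^{n_j}$; in both cases, we multiply by a point in each of the other factors.
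Given a block $B$, a \textbf{curve of type} $B$ is an effective divisor $D$ on a surface $S$ of type $B$, of degree $d_i$ with respect to $\scO(\bfe_i)$ for all $i\in B$.
We use the same terms in any subproduct of $X$ that includes the factors indexed by $B$.
\end{definition}

The genus of $D$ is the weight of $B$, and by adjunction
\begin{equation}\label{EqCanonical}
\omega_D=\scO_D\big((d_i-3)\bfe_i\big)
\qquad\text{or}\qquad
\omega_D=\scO_D\big((d_j-2)\bfe_i+(d_i-2)\bfe_j\big),
\end{equation}
according as $B=\{i\}$ or $B=\{i,j\}$.
Since blocks have positive weight, $\omega_D$ is globally generated.

We say that a line bundle \textbf{separates length} $\ell$ if its sections surject onto its restriction to every subscheme of length $\ell$.
Recall that $\scO_{\PP^2}(a)$ and $\scO_{\PP^1\times\PP^1}(a,b)$, with $0\leq a\leq b$, separate every length $\ell\leq a+1$.

\begin{prop}\label{PropBlock}
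The curves of type $B$ form a smooth connected component $\mcF_B$ of the Hilbert scheme.
If $\scO_S(D)$ separates length $\ell$, then the nested Hilbert scheme of pairs $Z\subseteq D$, with $D\in\mcF_B$ and $Z$ of length $\ell$, is smooth.
In particular, the universal curve over $\mcF_B$ is smooth.
\end{prop}

\begin{proof}
The surfaces of type $B$ are parameterized by a product of Grassmannians $\G$, with tangent spaces $H^0(\scN_S)$, where $\scN_S$ is the normal bundle.
The pairs $D\subseteq S$ form a projective bundle $\mcF_B$ over $\G$.
The curve $D$ is a complete intersection of the linear forms $z_a$ that define $S$ and one further form $f$. Hence
\begin{equation}\label{EqNormal}
\scN_D=\scO_D(D)\oplus\bigoplus_a\scL_a|_D,\qquad \scN_S=\bigoplus_a\scL_a,
\end{equation}
where each $\scL_a$ is either $\scO_S$, or $\scO_S(\bfe_i)$ for some $i\in B$.
The line bundle $\scL_a(-D)$ is negative on each factor of $S$, so its $H^0$ and $H^1$ vanish.
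It follows that $D$ determines $S$, and that $H^0(\scN_S)\simeq H^0(\scN_S|_D)$.
Moreover, $H^0(\scO_D(D))$ is the tangent space to the linear system $|D|$.
Thus the map from $\mcF_B$ to the Hilbert scheme is proper, injective, and bijective on tangent spaces, and so it is an isomorphism onto a connected component.

The nested Hilbert scheme is a locally trivial bundle over $\G$, with fiber
$$\{(Z,D)\in\Hilb^\ell(S)\times|D|\,:\,Z\subseteq D\}.$$
Under our assumption, this is a projective bundle over $\Hilb^\ell(S)$, which is smooth by \cite[Theorem~2.4]{Fogarty}.
\end{proof}

The lines in a given factor also form a smooth component of the Hilbert scheme, with smooth universal curve.

\begin{definition}[Wedges and combs]\label{DefWedgeComb}
Let $X_1,X_2$ be products of projective spaces, and let $D\subseteq X_1$ be a curve.
\begin{enumerate}
\item Given a curve $E\subseteq X_2$ and points $p\in D$, $q\in E$, the \textbf{wedge} of $D$ and $E$ is
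$$(D\times q)\cup(p\times E)\subseteq X_1\times X_2.$$
\item Given a finite subscheme $Z\subseteq D$ and a point $q\in\PP^1$, the \textbf{comb} on $Z\subseteq D$ is
$$(D\times q)\cup(Z\times\PP^1)\subseteq X_1\times\PP^1.$$
\end{enumerate}
\end{definition}

The wedge has genus $g(D)+g(E)$.
For an arbitrary finite subscheme $Z\subseteq X_1$, the Mayer--Vietoris sequence gives
\begin{equation}\label{EqCombGenus}
g\big((D\times q)\cup(Z\times\PP^1)\big)=g(D)-\operatorname{length}(Z)+\operatorname{length}(Z\cap D).
\end{equation}
This equals $g(D)$ precisely when the union is a comb.

\begin{notation}[Standard curves]\label{NotStandard}
Fix an optimal matching.
An unmatched index $k\in I$ has $w_k=0$, and at most one unmatched index has $d_k\geq2$, since two such indices would form a block.
We choose the following \textbf{pieces}:
\begin{itemize}
\item a smooth curve of type $B$, for each block $B$ of the matching;
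\item a line in $\PP^{n_k}$, for each unmatched $k$ with $d_k=1$;
\item two incident lines in $\PP^{n_k}$, for an unmatched $k$ with $d_k=2\leq n_k$.
\end{itemize}
At most one index $k$ remains. It satisfies $n_k=1<d_k$, and we call it \textbf{multiple}.

Let $J\subseteq I$ be a union of blocks of the matching and unmatched indices, containing at least one index that is not multiple.
Form the successive wedges, at smooth points, of the pieces belonging to $J$.
If $J$ contains the multiple index $k$, finish by forming the comb on $d_k$ distinct smooth points.
The result is a connected nodal curve $C_J$, which has degree $d_i$ for each $i\in J$, and whose genus is the total weight of the blocks in $J$.
Unless $C_J$ is a line or a single block curve, it has a \textbf{separating node}: it is the union of two curves that meet at only one point, transversally.
\end{notation}

\section{Borel-fixed curves}\label{SecBorel}

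The goal of this section is to bound the genus of a Borel-fixed curve, and to identify the curves that attain the bound or miss it by one.
We begin with the combinatorial input.

\begin{notation}[Order ideals]\label{NotOrderIdeal}
An \textbf{order ideal} is a finite non-empty set $\lambda$ of monomials that is closed under taking divisors.
It is a \textbf{$v$-segment} if it consists of powers of the variable $v$.
For $b\in\lambda$ not divisible by $v$, let $h_v(b)=\max\{k\,:\,bv^k\in\lambda\}$. Define
$$
u_v(\lambda)=\Big(\sum_b h_v(b)^2\Big)^{1/2},
\qquad
\gamma_v(\lambda)=\sum_{m\in\lambda}\deg_v(m)-h_v(1).
$$
\end{notation}

\begin{lemma}\label{LemmaOrderIdeal}
Let $\lambda$ be an order ideal with $a+1$ elements.
\begin{enumerate}
\item We have $\sum_v u_v\leq a$. If $u_v=a$, then $\lambda$ is a $v$-segment.
\item We have $\gamma_v\leq u_v(a-1)/2$. If equality holds and $u_v>0$, then $\lambda$ is a $v$-segment.
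\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on the number of variables.
Fix $v$, let $K=h_v(1)$, and consider the order ideals
$$\lambda^{(k)}=\{b\,:\,v\nmid b,\ bv^k\in\lambda\},\qquad \lambda^{(0)}\supseteq\cdots\supseteq\lambda^{(K)}.$$
Put $a^{(k)}=|\lambda^{(k)}|-1$ and $c=\sum_{k\geq1}a^{(k)}$, so that $a=a^{(0)}+c+K$.
We have $u_v^2\leq K\sum_bh_v(b)=K(K+c)$, hence $u_v\leq K+c/2$.
For any other variable $z$, write $u_z^{(k)}=u_z(\lambda^{(k)})$. Then
$$
u_z^2=\sum_{k\geq0}\big(u_z^{(k)}\big)^2\leq u_z^{(0)}\sum_{k\geq0}u_z^{(k)},
\qquad\text{hence}\qquad
u_z\leq u_z^{(0)}+\frac12\sum_{k\geq1}u_z^{(k)}.
$$
By induction, $\sum_{z\ne v}u_z\leq a^{(0)}+c/2$, and the inequality follows.
If $u_v=a$, then $a^{(0)}=0$, so $\lambda$ is a $v$-segment.

(2) Assume $u_v>0$. Let $\sigma=\sum_bh_v(b)$, and let $R$ be the number of monomials $b$ with $h_v(b)>0$.
Then $2\gamma_v=u_v^2+\sigma-2h_v(1)$.
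If $R=1$, this equals $u_v(u_v-1)$, and we conclude by~(1).
If $R\geq2$, then $a\geq\sigma+R-1$ and $\sigma>u_v\geq h_v(1)$. Since also $\sigma\leq Rh_v(1)$, we obtain
\[
u_v(a-1)\geq u_v\sigma+(R-2)u_v>u_v^2+(R-2)h_v(1)\geq 2\gamma_v.\qedhere
\]
\end{proof}

\begin{notation}[Borel-fixed curves]\label{NotBorel}
Choose affine coordinates $x_i,y_{i,2},\dots,y_{i,n_i}$ on $\PP^{n_i}$, centered at the Borel-fixed point, so that the Borel-fixed line is the $x_i$-axis.
We call the $y_{i,k}$ the \textbf{$y$-variables} of the $i$-th factor.
The only Borel-stable integral curves in $X$ are the closures $L_i$ of the $x_i$-axes.

Let $C$ be a Borel-fixed curve of multidegree $\bfd$.
It is the union of its primary components $C_i$, $i\in I$, where $C_i$ is supported on $L_i$.
The ideal of $C_i$ is generated by monomials that do not involve $x_i$.
The monomials in the variables other than $x_i$ that lie outside this ideal form an order ideal $\lambda_i$ with $d_i$ elements.
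Let $\deg_i(m)$ be the degree of $m\in\lambda_i$ in the variables of the $i$-th factor. For distinct $i,j\in I$, define
$$
a_i=d_i-1,\qquad u_{ij}=u_{x_j}(\lambda_i),\qquad u_{ii}=\sum_yu_y(\lambda_i),\qquad \gamma_i=\sum_y\gamma_y(\lambda_i),
$$
where $y$ ranges over the $y$-variables of the $i$-th factor.

Let $\Sigma=\{bx_i^k\,:\,i\in I,\ b\in\lambda_i,\ k\geq0\}$.
For $m\in\Sigma$, let $\nu(m)$ be the number of indices $i\in I$ such that $m=bx_i^k$ with $b\in\lambda_i$ and $k\geq1$.
\end{notation}

By Lemma~\ref{LemmaOrderIdeal}, when $a_i>0$ we have
\begin{equation}\label{EqBudget}
\sum_{j\in I}u_{ij}\leq a_i\qquad\text{and}\qquad\gamma_i\leq\frac{u_{ii}}{a_i}\,w_i.
\end{equation}
If $u_{ii}>0$ and the second inequality is an equality, then $\lambda_i$ is a segment in a $y$-variable of the $i$-th factor.

\begin{prop}\label{PropGenusFormula}
We have
\begin{equation}\label{EqGenus}
g(C)=\sum_{i\in I}\sum_{b\in\lambda_i}\deg_i(b)+\sum_{m\in\Sigma\setminus\{1\}}\big(\nu(m)-1\big).
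\end{equation}
Let $c_{ij}=\sum_bh_{x_j}(b)\,h_{x_i}(b)$, where $b$ ranges over $\lambda_i\cap\lambda_j$, and the two factors are computed in $\lambda_i$ and $\lambda_j$, respectively. Then $c_{ij}\leq u_{ij}u_{ji}$, and
\begin{equation}\label{EqGenusBound}
g(C)\leq\sum_{i<j}c_{ij}+\sum_i\gamma_i.
\end{equation}
The latter inequality is strict if some $\lambda_i$ contains a variable of a factor $l\notin I$, or a $y$-variable of a factor $l\in I$ that does not belong to $\lambda_l$.
\end{prop}

\begin{proof}
The monomial basis of the coordinate ring of $C_i$ gives $\chi(\scO_{C_i})=\sum_{b\in\lambda_i}(1-\deg_i(b))$.
The cokernel of $\scO_C\to\bigoplus_i\scO_{C_i}$ is supported at the origin.
Its component of degree $m\in\Sigma$ has dimension $\nu(m)+|\{i:m\in\lambda_i\}|-1$, so its length is $\sum_id_i+\sum_{m\in\Sigma}(\nu(m)-1)$.
Since $\nu(1)=0$, we obtain \eqref{EqGenus}.

We have $\nu-1\leq\binom\nu2$ for all $\nu\geq0$, and the difference is $1$ when $\nu=0$.
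A monomial is counted by both $i$ and $j$ exactly when it has the form $bx_j^kx_i^l$, with $k,l\geq1$, $bx_j^k\in\lambda_i$ and $bx_i^l\in\lambda_j$.
Therefore $\sum_m\binom{\nu(m)}2=\sum_{i<j}c_{ij}$.
Next, $\nu$ vanishes on the positive powers in $\lambda_i$ of the $y$-variables of the $i$-th factor.
Subtracting their number from $\sum_{b\in\lambda_i}\deg_i(b)$ gives $\gamma_i$, and \eqref{EqGenusBound} follows.
A variable as in the last assertion is one more monomial with $\nu=0$.
Finally, $c_{ij}\leq u_{ij}u_{ji}$ by the Cauchy--Schwarz inequality.
\end{proof}

We compare \eqref{EqGenusBound} with $W$ by averaging, much as in the theorem of Motzkin and Straus on cliques \cite{MotzkinStraus}.

\begin{definition}[Random matching]\label{DefRandom}
Let each $i\in I$ with $a_i>0$ independently \textbf{choose} the index $j\in I$ with probability $u_{ij}/a_i$, where $j=i$ is allowed, and choose nothing with the remaining probability.
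This is possible by \eqref{EqBudget}.
The \textbf{random matching} $\mu$ of $C$ consists of the pairs of distinct indices that choose each other, and of the blocks $\{i\}$ such that $i$ chooses itself.
\end{definition}

By \eqref{EqBudget} and Proposition~\ref{PropGenusFormula}, the expected weight of $\mu$ satisfies
\begin{equation}\label{EqExpectation}
g(C)\leq\sum_{i<j}u_{ij}u_{ji}+\sum_{a_i>0}\frac{u_{ii}}{a_i}\,w_i=\mathbb{E}\big[\operatorname{weight}(\mu)\big]\leq W.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ThmGenus}]
If $\mcH_{\bfd,g}$ is non-empty, it contains a Borel-fixed scheme.
Removing its isolated and embedded points leaves a Borel-fixed curve $C$ with $g(C)\geq g$.
If $\bfd$ is a fiber class, then $g(C)=1-d_i$ by \eqref{EqGenus}. Otherwise, $g(C)\leq W$ by \eqref{EqExpectation}.

Conversely, the genus $\gmax$ is attained by a disjoint union of lines if $\bfd$ is a fiber class, and by the standard curve $C_I$ otherwise.
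Adding isolated points gives every smaller value of $g$.
\end{proof}

\begin{prop}[Maximal genus]\label{PropExtremal}
Assume condition \textup{(3)} or \textup{(4)} of Theorem~\ref{MainTheorem}, and let $C$ be a Borel-fixed curve of genus $W$.
There is an optimal matching $\mu$ such that $\bigcup_{i\in B}C_i$ is a curve of type $B$ for every $B\in\mu$.
\end{prop}

\begin{proof}
Equality holds throughout \eqref{EqExpectation}, and in the second inequality of \eqref{EqBudget}.
In particular, every system of choices of positive probability gives an optimal matching. Fix one such system, and let $\mu$ be its matching.

If $\{i\}\in\mu$, then $u_{ii}>0$. Hence $\lambda_i$ is a segment in a $y$-variable of the $i$-th factor, and $C_i$ is a plane curve.

Let $\{i,j\}\in\mu$. We claim that $\lambda_i$ is an $x_j$-segment.
Since $x_j\in\lambda_i$, this is clear under condition~(4), where $|\lambda_i|=2$.
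Assume condition~(3), and suppose that $u_{ij}<a_i$.
Then $i$ has a second option of positive probability.
This option is not $i$ itself, since otherwise $\lambda_i$ would be a $y$-segment.
Changing only the choice of $i$ destroys the block $\{i,j\}$, and the new matching is again optimal.
Therefore it contains a new block $\{i,k\}$ with $d_k=d_j$.
The index $k$ chooses $i$, so it is unmatched in $\mu$, and this contradicts condition~(3).
Thus $u_{ij}=a_i$, and the claim follows from Lemma~\ref{LemmaOrderIdeal}.
By symmetry, $\lambda_j$ is an $x_i$-segment, so $C_i\cup C_j$ is a divisor on the surface spanned by $L_i$ and $L_j$.
\end{proof}

\begin{prop}[Submaximal genus]\label{PropSubextremal}
Assume condition \textup{(5)} or \textup{(6)} of Theorem~\ref{MainTheorem}, and let $C$ be a Borel-fixed curve of genus $\gmax-1$.
Then $I=\{i,j\}$, both $\{i\}$ and $\{j\}$ are blocks, and $C$ is a wedge of curves of types $\{i\}$ and $\{j\}$.
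\end{prop}

\begin{proof}
We first rule out condition~(5). The case $d_i=1$ is clear, so let $a_i\geq2$.
Formula \eqref{EqGenus} reads $g(C)=\sum_{b\in\lambda_i\setminus\{1\}}(\deg_i(b)-1)$.
If $\lambda_i$ is a segment, this equals either $W$ or $-a_i$, and $-a_i<W-1$.
Otherwise, the monomials of $\lambda_i\setminus\{1\}$, listed by increasing degree, have degrees at most $1,1,2,\dots,a_i-1$.
Hence $g(C)\leq W-(a_i-1)$, and so $a_i=2$.
But then $n_i=2$, and one of the two variables in $\lambda_i$ belongs to another factor. This gives $g(C)\leq-1=W-2$, a contradiction.

Assume condition~(6), with $I=\{1,2\}$. Then $W=a_1a_2>w_1+w_2$.
Divide the monomials of $\lambda_1\setminus\{1\}$ into $h$ powers of $x_2$, $k$ monomials not divisible by $x_2$, and $l$ others, so that $a_1=h+k+l$ and $l\leq hk$.
We slice $\lambda_1$ according to the exponent of $x_2$.
The slice of exponent zero contributes at most $\binom k2$ to $\gamma_1$, by Lemma~\ref{LemmaOrderIdeal}.
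Any other slice, with $l'+1\leq k+1$ elements, contributes at most $\binom{l'+1}2\leq l'(k+1)/2$. Therefore
\begin{equation}\label{EqSlices}
\gamma_1\leq\binom k2+\frac{l(k+1)}2\leq\frac{k(a_1-1)}2.
\end{equation}
Let $c$ be the number of monomials of $\lambda_2$ divisible by $x_1$.
We have $c_{12}\leq hc$, and \eqref{EqSlices} applied to $\lambda_2$ gives $\gamma_2\leq(1-c/a_2)w_2$. By \eqref{EqGenusBound},
\begin{equation}\label{EqConvex}
W-1=g(C)\leq\frac c{a_2}\,(ha_2+\gamma_1)+\Big(1-\frac c{a_2}\Big)(\gamma_1+w_2).
\end{equation}
The curve $C$ is not of type $\{1,2\}$, so by symmetry we may assume that $k\geq1$.

We claim that $c=0$. Since $\gamma_1+w_2\leq W-1$, this follows from \eqref{EqConvex} whenever $ha_2+\gamma_1\leq W-2$.
Suppose that $n_1\geq2$. Then $a_2\geq2$ by~(6), and $w_1<W$ gives $a_1\leq2a_2$. By \eqref{EqSlices},
$$2(W-ha_2-\gamma_1)\geq k(2a_2+1-k)+l(2a_2-1-k)\geq2a_2\geq4,$$
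where we use that $1\leq k\leq2a_2$, and that $k\leq a_1-2$ if $l>0$.
Suppose now that $n_1=1$. Then $\gamma_1=0$ and $ha_2\leq W-a_2$, so only the case $a_2=c=1$ remains.
In this case $\lambda_2=\{1,x_1\}$, and $\lambda_1$ contains a variable other than $x_2$.
Thus \eqref{EqGenusBound} is strict, and $g(C)<h\leq W-1$, which is absurd. The claim is proved.

It follows that $\gamma_1=w_1$, $\gamma_2=w_2$, $w_1+w_2=W-1$, and \eqref{EqGenusBound} is an equality.
If $w_1>w_2=0$, then $a_1(2a_2-a_1+1)=2$ with $a_1\geq2$. Hence $a_2=1$ and $n_1\geq2$, contrary to~(6). The case $w_2>w_1=0$ is symmetric.
If $w_1=w_2=0$, then $a_1=a_2=1$, and (6) forces $n_1=n_2=1$. In that case $\lambda_1$ contains a variable of a third factor, and \eqref{EqGenusBound} is strict.
We conclude that $w_1,w_2>0$. The equalities $\gamma_i=w_i$ now show that $C_1$ and $C_2$ are plane curves.
\end{proof}

\section{Tangent spaces}\label{SecTangent}

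In this section, we compute the first-order deformations of wedges and combs, and then those of curves with one or two additional points.
Ideal sheaves on a factor are identified with their pullbacks to the product.

\begin{prop}[Wedges]\label{PropWedge}
Let $C$ be the wedge of $p\in D\subseteq X_1$ and $q\in E\subseteq X_2$, and let $\tau=\dim T_{p\subseteq D}+\dim T_{q\subseteq E}$.
\begin{enumerate}
\item If $\hom(\mm_p,\scO_D)=\hom(\mm_q,\mm_q\scO_E)=1$, then $\dim T_C=\tau$.
\item If $D$ is smooth, $E$ is reduced, and $q$ is a separating node of $E$, then $\dim T_C>\tau$.
\item If $D$ is a block curve and $E$ is a block curve or a line, then $C$ is a smooth point of $\Hilb(X_1\times X_2)$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\scI_C=\scI_D+\scI_E+\mm_p\mm_q$, and $\scO_C$ is the kernel of the surjection $\scO_D\oplus\scO_E\to\kk$ that takes the difference of the values at $p$ and $q$.
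This description shows that wedges of flat pointed families are flat.
So the wedge defines a morphism from the product of the two universal curves to the Hilbert scheme.
It is injective on points and on tangent vectors, since the two pointed families are recovered by restricting to the complement of the common point.
Hence $\dim T_C\geq\tau$.

(1) Let $\varphi\in T_C$, with components $\varphi_D$ and $\varphi_E$.
The restriction of $\varphi_D$ to $\mm_p\mm_q=\mm_p\boxtimes\mm_q$ lies in $\Hom(\mm_p,\scO_D)\otimes\Hom(\mm_q,\kk)$.
By assumption, there is a tangent vector $v_2:\mm_q\to\kk$ such that $\varphi_D(xy)=v_2(y)\,x$ for $x\in\mm_p$ and $y\in\mm_q$.
These functions vanish at $p$, so $\varphi_E$ maps $\mm_p\mm_q$ into $\mm_q\scO_E$.
The second assumption then gives $v_1:\mm_p\to\kk$ such that $\varphi_E(xy)=v_1(x)\,y$.

Let $\alpha\in T_D$ be the restriction of $\varphi_D$ to $\scI_D$.
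For $f\in\scI_D$ and $y\in\mm_q$, we have $y\,\varphi_E(f)=v_1(f)\,y$.
Since $E$ has no embedded points, $\varphi_E(f)$ is the constant $v_1(f)$.
The two components of $\varphi(f)$ agree at the common point, so $(v_1,\alpha)\in T_{p\subseteq D}$.
In the same way, the restriction $\beta$ of $\varphi_E$ to $\scI_E$ gives $(v_2,\beta)\in T_{q\subseteq E}$.
These two pairs determine $\varphi$, hence $\dim T_C\leq\tau$.

(2) Write $E=E'\cup E''$ with $E'\cap E''=q$. For $p'\in D$, the reduced curves
$$(D\times q)\cup(p\times E')\cup(p'\times E'')$$
all have the same Hilbert polynomial, because for $p'=p$ the three branches through $(p,q)$ have independent tangent directions.
They therefore form a flat family.
Its tangent vector at $p'=p$ moves $E''$ in the direction of $X_1$, and does not move $E'$.
On the other hand, a vector coming from $T_{p\subseteq D}\oplus T_{q\subseteq E}$ moves both by the same amount.

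(3) The dualizing sheaf of a block curve is globally generated, so $\hom(\mm_p,\scO_D)=1$ by Lemma~\ref{LemmaDuality}.
The same argument gives $\hom(\mm_q,\mm_q\scO_E)=1$ for a block curve $E$, and this equality is clear for a line.
The two universal curves are smooth, so their product has dimension $\tau$.
We conclude by~(1) and Remark~\ref{RemCriteria}~(1).
\end{proof}

\begin{prop}[Combs]\label{PropComb}
Let $C\subseteq X_1\times\PP^1$ be the comb on $Z\subseteq D$. Then
$$T_C\simeq T_{Z\subseteq D}\oplus\Hom(\scI_Z,\scO_D).$$
If the nested Hilbert scheme of $X_1$ is smooth at $(Z,D)$, and $\hom(\scI_{Z'},\scO_{D'})$ is constant for $(Z',D')$ near $(Z,D)$, then $C$ is a smooth point of $\Hilb(X_1\times\PP^1)$.
\end{prop}

\begin{proof}
Choose coordinates $[s:t]$ on $\PP^1$ with $q=\{t=0\}$, and let $\pi$ be the projection to $X_1$. All twists refer to $\PP^1$.
The ideal $\scI_C=\scI_D+t\scI_Z$ has the presentation
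$$0\to\scI_D(-1)\to\scI_D\oplus\scI_Z(-1)\to\scI_C\to0.$$
The ideal of $C$ in $D\times\PP^1$ is isomorphic to $\scI_{Z/D}(-1)$, hence
\begin{equation}\label{EqPushforward}
R\pi_*\scO_C=\scO_D,\qquad\pi_*\scO_C(1)=s\,\scO_D\oplus t\,\scO_Z.
\end{equation}
By adjunction, a map $\scI_D\oplus\scI_Z(-1)\to\scO_C$ is a pair $(\alpha,s\psi+t\beta)$, with $\alpha\in T_D$, $\beta\in T_Z$ and $\psi\in\Hom(\scI_Z,\scO_D)$.
It factors through $\scI_C$ if and only if $t\alpha=s\psi+t\beta$ on $\scI_D$.
Since $\psi$ always vanishes on $\scI_D$, this says that $(\beta,\alpha)\in T_{Z\subseteq D}$.

Under the additional assumptions, the spaces $\Hom(\scI_{Z'/D'},\scO_{D'})$ are the fibers of a linear scheme \cite[7.7.8]{EGA} of constant fiber dimension over a smooth base.
So they form a vector bundle, whose total space has dimension $\dim T_C$.
For each point $(Z',D',\psi)$ of it, the map
$$t+s\psi:\scI_{Z'/D'}(-1)\longrightarrow\scO_{D'\times\PP^1}$$
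is injective, because its leading coefficient in $t$ is.
The cokernels therefore form a flat family of subschemes, which contains $C$.
A member of the family determines its image $D'$, its fiber $Z'$ over $s=0$, and then $\psi$.
We conclude by Remark~\ref{RemCriteria}~(1).
\end{proof}

The next result extends the smoothness theorems for a plane curve and a point in \cite{ChenNollet,Ramkumar}.

\begin{prop}[One additional point]\label{PropOnePoint}
Let $D\subseteq X$ be a line, or a block curve such that $\omega_D\otimes\scL_a^{-1}$ is globally generated for each $\scL_a$ in \eqref{EqNormal}.
Every $Y\supseteq D$ such that $\scI_D/\scI_Y$ has length one is a smooth point of $\Hilb(X)$.
\end{prop}

\begin{proof}
Let $\mcF$ be the component of $\Hilb(X)$ containing $D$, and let $\mathcal{D}\subseteq\mcF\times X$ be its universal curve.
The nested Hilbert scheme of all pairs $D\subseteq Y$ as above is the projectivization of $\scI_{\mathcal D}$.
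Since $\mathcal{D}$ and $\mcF$ are smooth, this is the blow-up of $\mcF\times X$ along $\mathcal{D}$, and it is smooth.
It maps injectively to $\Hilb(X)$.
By Remark~\ref{RemCriteria}~(1), it suffices to show that $T_{D\subseteq Y}\to T_Y$ is surjective.

Let $p$ be the support of $\scI_D/\scI_Y$, which we may assume to lie on $D$.
A vector $\varphi\in T_Y$ gives a section $\eta$ of $\scN_D$ over $D\setminus p$, and we must show that $\eta$ extends over $p$.

Suppose that $D$ is a block curve, and let $\eta_a,\eta_f$ be the components of $\eta$ corresponding to the equations $z_a,f$.
Since $\mm_pz_a\subseteq\scI_Y$, we have $\eta_a\in\Hom(\mm_p,\scL_a|_D)$, so $\eta_a$ extends by Lemma~\ref{LemmaDuality}.
Locally at $p$, the ideal $\scI_Y$ corresponds to a hyperplane in $\scI_D/\mm_p\scI_D$.
If $\scI_Y$ contains an element $f+\sum_ac_az_a$ with $c_a\in\kk$, then $\eta_f$ extends as well.
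Otherwise,
\begin{equation}\label{EqPlanarPoint}
\scI_Y=(z_1,z_2,\dots)+\mm_pf\qquad\text{locally at }p.
\end{equation}
If $D$ is a line, then \eqref{EqPlanarPoint} always holds for suitable local equations $z_a,f$ of $D$, and the $\eta_a$ extend because $z_a\in\scI_Y$.

It remains to extend $\eta_f$ in the situation \eqref{EqPlanarPoint}.
Let $x,y$ be local coordinates at $p$ on the smooth surface defined by the $z_a$, and lift $\varphi(xf)$ and $\varphi(yf)$ to functions $\xi$ and $\zeta$ on it.
Then $y\xi-x\zeta=(\alpha x+\beta y)f$ for some $\alpha,\beta$, that is, $y(\xi-\beta f)=x(\zeta+\alpha f)$.
Hence $\xi\equiv x\theta$ and $\zeta\equiv y\theta$ modulo $f$, for some regular function $\theta$, and $\eta_f=\theta$.
\end{proof}

\begin{prop}[Two additional points]\label{PropTwoPoints}
If $\dim X\geq3$ and $g\leq\gmax-2$, then $\mcH_{\bfd,g}$ is singular.
\end{prop}

\begin{proof}
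Let $N=\dim X$, and let $C$ be a reduced curve of genus $\gmax$, as in the proof of Theorem~\ref{ThmGenus}.
At a smooth point $p$ of $C$, choose local coordinates $x,z_1,\dots,z_{N-1}$ such that $\scI_C=(z_1,\dots,z_{N-1})$.
Let $Y$ agree with $C$ away from $p$, and be defined at $p$ by
$$\scI_Y=(xz_1,\,xz_2,\,z_1^2,\,z_1z_2,\,z_2^2,\,z_3,\dots,z_{N-1}).$$
This ideal has $N+2$ minimal generators, and $\scI_C/\scI_Y\simeq\scO_p^{\,2}$.
Hence the kernel of $T_Y\to\Hom(\scI_Y,\scO_C)$ has dimension $2N+4$.
The image contains $T_C$: near $p$, an element of $T_C$ is induced by a vector field on $X$, which also induces a map $\scI_Y\to\scO_Y$.
Thus $\dim T_Y\geq\dim T_C+2N+4$, whereas the tangent space at the union of $C$ with two isolated points has dimension $\dim T_C+2N$.
We add $\gmax-g-2$ isolated points to both schemes, and apply Lemma~\ref{LemmaAddPoints} and Remark~\ref{RemCriteria}~(2).
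\end{proof}

\section{Proof of the main theorem}\label{SecProof}

Throughout this section, we assume that $\dim X\geq3$.
By Proposition~\ref{PropTwoPoints}, only $g=\gmax$ and $g=\gmax-1$ need to be considered.
We divide the first case according to the value of $W$.
Note that, by Theorem~\ref{ThmGenus}, every point of $\mcH_{\bfd,\gmax}$ is a curve.

\begin{prop}\label{PropWzero}
If $W=0$, then $\mcH_{\bfd,\gmax}$ is smooth if and only if condition \textup{(1)} or \textup{(2)} of Theorem~\ref{MainTheorem} holds.
\end{prop}

\begin{proof}
Suppose first that $\bfd$ is a fiber class, of degree $d$, and write $X=X_1\times\PP^1$.
The map $Z\mapsto Z\times\PP^1$ from $\Hilb^d(X_1)$ is injective, its image contains all Borel-fixed points, and $T_{Z\times\PP^1}\simeq T_Z$.
If $\dim X_1=2$ or $d\leq3$, then $\Hilb^d(X_1)$ is smooth \cite{Fogarty}, and so is $\mcH_{\bfd,\gmax}$.
Otherwise, $\dim T_Z$ is not constant on the connected scheme $\Hilb^d(X_1)$.
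It equals $d\dim X_1$ when $Z$ is reduced, and $d\dim X_1+6$ when $Z$ is the union of $\operatorname{Spec}\kk[x,y,z]/(x,y,z)^2$ and $d-4$ points.

Assume now that $\bfd$ is not a fiber class, so that $\gmax=0$.
Since $W=0$, at most one index $k$ has $d_k\geq2$, and this index satisfies $n_k=1$ or $d_k=2$.

Suppose that~(2) holds, and let $C$ be a Borel-fixed point. Choose $k\in I$ with $d_k$ maximal.
If $d_k=2\leq n_k$, then $|I|\leq2$ and $\lambda_k=\{1,v\}$ for some variable $v$.
By \eqref{EqGenus}, we have $0=g(C)=\deg_k(v)+\nu(v)-1$.
So either $v$ is a $y$-variable of the $k$-th factor, or $v=x_j$ with $j\in I$.
If $d_k=1$ or $n_k=1$, and $|I|\geq2$, then \eqref{EqCombGenus} shows that $C$ is a comb on the union of the lines $L_j$, $j\in I\setminus\{k\}$.
In conclusion, $C$ is a line, a plane conic, or a comb on $Z\subseteq D\subseteq X_1$ inside a product of linear subspaces $X_0=X_1\times\PP^1$, where one of the following holds:
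\begin{enumerate}
\item[(i)] $D=X_1=\PP^1$;
\item[(ii)] $D$ is a conic in $X_1=\PP^2$, and $Z$ is a point;
\item[(iii)] $D=\{xy=0\}$ is a divisor of bidegree $(1,1)$ in $X_1=\PP^1\times\PP^1$.
\end{enumerate}
In all cases $H^1(\scO_C)=0$, see \eqref{EqPushforward}.
By Lemma~\ref{LemmaAmbient}, lines and conics are smooth points, and for the combs we may replace $X$ with $X_0$.

The nested Hilbert scheme is clearly smooth in cases (i) and (ii).
In case (iii), compare \cite{Ran}, it is the zero scheme of a section of a vector bundle with fiber $H^0(\scO_Z)$ on the smooth variety $\Hilb^{d_k}(X_1)\times|D|$.
The differential of this section is surjective. Indeed, moving $Z$ by local vector fields gives the ideal $(x,y)\scO_Z$, and moving $D$ to $\{xy=\varepsilon\}$ gives the constants.
Finally, every $D'\in|D|$, or $D'=D$ in case (i), has $H^0(\omega_{D'})=0$.
Hence $\hom(\scI_{Z'},\scO_{D'})=1+\operatorname{length}(Z)$ is constant by Lemma~\ref{LemmaDuality}, and $C$ is a smooth point by Proposition~\ref{PropComb}.

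Suppose that~(2) fails, and put $s=\sum_i\min(d_i,n_i)-1\geq3$.
There is an index $j$ with $d_j=1$; let $X_1$ be the product of the other factors.
Through a point $p\in X_1$, take $\min(d_i,n_i)$ distinct lines in the $i$-th factor, for each $i\in I\setminus\{j\}$.
If some index $k$ has $n_k=1<d_k$, attach $d_k-1$ more lines in the $k$-th factor, at general points of one of the lines in another factor.
We obtain a reduced connected curve $D\subseteq X_1$ of genus zero, which near $p$ is the union of the coordinate axes $x_1,\dots,x_s$.

Let $\alpha\in T_D$. For distinct $a,b,c$, the relation $x_c\,\alpha(x_ax_b)=x_a\,\alpha(x_bx_c)$ shows that $\alpha(x_ax_b)$ vanishes on the $x_c$-axis, and hence at $p$.
Therefore the map $\scI_D\to\scO_p$ induced by $\alpha$ kills $\scI_D\cap\mm_p^2$, and it extends to $\mm_p$.
This gives $\dim T_{p\subseteq D}=\dim T_D+s$, while $\dim T_{p'\subseteq D}=\dim T_D+1$ at a smooth point $p'$.
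The function $\hom(\mm_{p'},\scO_D)$ is upper semicontinuous in $p'$.
By Proposition~\ref{PropComb}, the comb on $p\subseteq D$ has a larger tangent space than the nearby combs on $p'\subseteq D$.
It is thus a singular point of $\Hilb(X_1\times\PP^1)$, and of $\mcH_{\bfd,0}$ by Lemma~\ref{LemmaAmbient}.
\end{proof}

\begin{prop}\label{PropWpositive}
If $W>0$, then $\mcH_{\bfd,W}$ is smooth if and only if condition \textup{(3)} or \textup{(4)} of Theorem~\ref{MainTheorem} holds.
\end{prop}

\begin{proof}
Let $B$ be a block of an optimal matching, and let $k$ be an unmatched index.
Replacing $B$ with $\{i,k\}$, for $i\in B$, cannot increase the weight. Hence
\begin{equation}\label{EqOptimal}
2d_k\leq d_i\ \text{ if }B=\{i\},\qquad d_k\leq\min(d_i,d_j)\ \text{ if }B=\{i,j\}.
\end{equation}

Suppose that (3) or (4) holds, and let $C$ be a Borel-fixed point.
By Proposition~\ref{PropExtremal} and \eqref{EqCombGenus}, there are three possibilities.
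If $C$ is a block curve, it is a smooth point by Proposition~\ref{PropBlock}.
If $C$ is the wedge of a block curve with a block curve or a line, it is a smooth point by Proposition~\ref{PropWedge}~(3).
Otherwise, $C$ is a comb on $Z\subseteq D$, where $D$ is a curve of type $B$ on a surface $S$, the unmatched index $k$ is multiple, and $Z$ has length $d_k$.
By \eqref{EqOptimal}, the bundle $\scO_S(D)$ separates length $d_k$, so the nested Hilbert scheme is smooth by Proposition~\ref{PropBlock}.

Under condition~(3), we have $d_k\leq d_i-2$ if $B=\{i\}$, and $d_k\leq\min(d_i,d_j)-1$ if $B=\{i,j\}$.
By \eqref{EqCanonical}, $\omega_{D'}$ separates length $d_k$ for all $D'\in\mcF_B$, so $\hom(\scI_{Z'},\scO_{D'})=1$ for all pairs $Z'\subseteq D'$, by Lemma~\ref{LemmaDuality}.
Under condition~(4), $\omega_{D'}$ is trivial and $d_k=2$, so the same lemma gives $\hom(\scI_{Z'},\scO_{D'})=2$ for all pairs.
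In both cases, $C$ is a smooth point by Proposition~\ref{PropComb}.

Conversely, suppose that (3) and (4) both fail.
Choose an optimal matching that violates~(3), and a block $B$ in it. The set $J=I\setminus B$ is non-empty.
Write $X=X_1\times X_2$, where $X_2$ is the product of the factors indexed by $J$, and let $D\subseteq X_1$ be a smooth curve of type $B$.

Assume first that $J$ does not consist of a single multiple index.
The standard curve $E=C_J\subseteq X_2$ is neither a line nor a single block curve, since the matching violates~(3). So it has a separating node $q_0$.
Fix $p\in D$, and let $C_q\in\mcH_{\bfd,W}$ be the wedge of $p\in D$ and $q\in E$.
If $q$ is a smooth point of $E$, then $\hom(\mm_q,\mm_q\scO_E)=h^0(\scO_E)=1$.
For general $q$ on a component through $q_0$, Proposition~\ref{PropWedge} and semicontinuity give
$$
\dim T_{C_q}=\dim T_{p\subseteq D}+\dim T_{q\subseteq E}\leq\dim T_{p\subseteq D}+\dim T_{q_0\subseteq E}<\dim T_{C_{q_0}}.
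$$
Hence $\mcH_{\bfd,W}$ is singular.

Assume now that $J=\{k\}$ with $k$ multiple.
Since the matching violates~(3), it follows from \eqref{EqOptimal} that $B=\{i,j\}$ with, say, $d_i\geq d_j=d_k\geq2$.
If $d_i=2$, then, because (4) fails, we may assume that $n_i\geq2$.
The block $\{j,k\}$ is then an optimal matching to which the previous paragraph applies.
If $d_i\geq3$, then $g(D)=(d_i-1)(d_j-1)\geq d_k$.
Thus $\hom(\scI_Z,\scO_D)=h^0(\scO_D(Z))$ equals $1$ for a general effective divisor $Z$ of degree $d_k$.
It is at least $2$ when $Z$ is a fiber of the projection of $D$ to the $j$-th factor.
By Proposition~\ref{PropComb} and semicontinuity, $\dim T_C$ is not constant on the irreducible family of combs on $Z\subseteq D$, and $\mcH_{\bfd,W}$ is singular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
By Propositions~\ref{PropTwoPoints}, \ref{PropWzero} and \ref{PropWpositive}, it remains to treat $\mcH=\mcH_{\bfd,\gmax-1}$.

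Suppose that (5) or (6) holds, and let $Y\in\mcH$ be Borel-fixed.
If $Y$ is a curve, it is a smooth point by Propositions~\ref{PropSubextremal} and \ref{PropWedge}~(3).
Otherwise, $Y$ contains a Borel-fixed curve $D$ of genus $\gmax$, with colength one.
Either $D$ is a line, or $\{I\}$ is the only optimal matching, in which case $D$ has type $I$ by Proposition~\ref{PropExtremal}.
The summand $\scO_S(\bfe_i)$ occurs in \eqref{EqNormal} only when $I=\{i\}$ and $n_i\geq3$, or $I=\{i,j\}$ and $n_i\geq2$.
By \eqref{EqCanonical}, the inequalities in (5) and (6) therefore make each $\omega_D\otimes\scL_a^{-1}$ globally generated.
Thus $Y$ is a smooth point by Proposition~\ref{PropOnePoint}.

Suppose that (5) and (6) both fail.
By Lemma~\ref{LemmaAddPoints} and Remark~\ref{RemCriteria}~(3), it suffices to find a family of curves in $\mcH$ with a flat limit that contains a curve of multidegree $\bfd$ and genus $\gmax$.
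There are three cases.

Assume that $\bfd$ is a fiber class, of degree $d\geq2$.
Write $X=X_1\times\PP^1$, and let $z_1,z_2,\dots$ be local coordinates at a point of $X_1$. For $\varepsilon\in\kk$, consider the ideals
$$(z_1,z_2)^2+(sz_1+\varepsilon tz_2)+(z_3,z_4,\dots).$$
As a sheaf on $\PP^1$, the quotient is the sum of $\scO$ and the cokernel of $(s,\varepsilon t):\scO(-1)\to\scO^2$, so the family is flat.
For $\varepsilon\ne0$ it defines a curve of genus $-2$, and for $\varepsilon=0$ it contains the double line $\{z_1=0\}$, of genus $-1$.
Adding $d-2$ disjoint lines gives the desired family.

Assume that $\bfd$ is not a fiber class, and that some optimal matching is different from $\{I\}$.
The corresponding standard curve $C_I$ is not a line, since (5) fails. So it is a union $C'\cup C''$ with a separating node.
As $X$ is homogeneous of dimension at least $3$, a general translate of $C''$ is disjoint from $C'$.
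The disjoint unions are curves of genus $\gmax-1$. When the translation tends to the identity, their flat limit contains $C_I$.

Finally, assume that $\{I\}$ is the only optimal matching.
If $I=\{i\}$, the failure of (5) gives $d_i=3\leq n_i$, and we let $C$ be a triangle in a plane $S$.
If $I=\{i,j\}$, then $w_{ij}>w_i+w_j$, and the failure of (6) gives, say, $d_j=2\leq n_i$.
In this case, we let $C$ be a union of $d_i$ lines in the $i$-th factor and two lines in the $j$-th factor, on a surface $S$ of type $I$.
In both cases $C$ has genus $W$, and it contains a line in the $i$-th factor that meets the rest of $C$ in exactly two nodes.
Rotate this line out of $S$, around one of the two nodes.
The resulting curves have genus $W-1$, and their flat limit contains $C$.
\end{proof}

\begin{cor}\label{CorThreefolds}
Let $X$ be $\PP^2\times\PP^1$ or $\PP^1\times\PP^1\times\PP^1$, and let $Y\subsetneq X$ be a closed subscheme.
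Write $\scI_Y=\scI_\Delta\,\scI_{Y'}$, where $\Delta$ is an effective divisor and $\dim Y'\leq1$.
The Hilbert scheme of $X$ with the multigraded Hilbert polynomial of $Y$ is smooth if and only if $Y'$ is finite of length at most $3$, or $Y'$ is one-dimensional and its multidegree and genus are listed in Theorem~\ref{MainTheorem}.
\end{cor}

\begin{proof}
The Hilbert polynomial of $Y$ determines the class of $\Delta$ and the Hilbert polynomial of $Y'$.
By Fogarty's decomposition \cite[Theorem~1.4]{Fogarty}, the Hilbert scheme of $Y$ is the product of the projective space $|\Delta|$ and the Hilbert scheme of $Y'$.
We apply Theorem~\ref{MainTheorem} if $\dim Y'=1$, and the first paragraph of the proof of Proposition~\ref{PropWzero} if $Y'$ is finite.
\end{proof}

\begin{example}\label{ExThreefolds}
Let $X=\PP^2\times\PP^1$ and $\bfd=(d,e)$, with $d,e\geq1$. Then
$$\gmax=\max\Big\{(d-1)(e-1),\ \binom{d-1}2\Big\}.$$
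The scheme $\mcH_{\bfd,\gmax}$ is always smooth, while $\mcH_{\bfd,\gmax-1}$ is smooth exactly when $e\geq3$ and $2\leq d<2e$.

Let $X=(\PP^1)^3$ and $d_1\geq d_2\geq d_3\geq0$, with $d_2\geq1$. Then $\gmax=(d_1-1)(d_2-1)$.
The scheme $\mcH_{\bfd,\gmax}$ is smooth exactly when $d_3<d_2$, or $d_2=1$, or $\bfd=(2,2,2)$.
The scheme $\mcH_{\bfd,\gmax-1}$ is smooth exactly when $d_3=0$ and $d_2\geq2$.
\end{example}

\begin{example}\label{ExDisconnected}
Let $X=\PP^2\times\PP^2$ and $\bfd=(d,e)$, with $d,e\geq3$.
The matchings $\{\{1,2\}\}$ and $\{\{1\},\{2\}\}$ have the same weight exactly when $(d-e)^2=d+e-2$, for instance when $\bfd=(7,4)$.
In this case, $\mcH_{\bfd,\gmax}$ is smooth and has two connected components.
One parameterizes curves on products of two lines, and the other parameterizes wedges of two plane curves.
\end{example}

\section{Future directions}\label{SecQuestions}

The bound \eqref{EqExpectation} relies on the fact that the components of a Borel-fixed curve meet only at the origin.
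In higher dimension, the components overlap along subschemes of positive dimension, and several coefficients of the Hilbert polynomial have to be controlled at once.
The first case not covered by Corollary~\ref{CorThreefolds} is that of surfaces in fourfolds.

\begin{question}
Which polynomials are Hilbert polynomials of two-dimensional subschemes of $\PP^2\times\PP^2$, and which of their Hilbert schemes are smooth?
\end{question}

The surfaces of Definition~\ref{DefBlockCurve} are translates of the Schubert surfaces of $X$.
Thus Theorem~\ref{ThmGenus} says that the genus is maximized by distributing the multidegree among Schubert surfaces, with each $d_i$ assigned to at most one of them.

\begin{question}
Is the maximal genus of a curve of given class in an arbitrary flag variety computed by distributing the class among the Schubert surfaces? What replaces Theorem~\ref{MainTheorem} in that setting?
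\end{question}

Finally, Example~\ref{ExDisconnected} shows that different optimal matchings can give different connected components.
This does not always happen. Under condition~(4) there are three optimal matchings, and the combs attached to each of them deform to smooth curves of genus one, which form an irreducible family.

\begin{question}
Describe the connected and the irreducible components of $\mcH_{\bfd,\gmax}$ in terms of optimal matchings. Is $\mcH_{\bfd,\gmax}$ always reduced?
\end{question}

\end{document}
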